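\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,mdframed}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\efo}{\mathsf{EF1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\topup}{\textsc{TopUp}}
\newcommand{\drop}{\textsc{Drop}}

\title{EF1 Allocations Can Be Found with Logarithmically Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much an algorithm must learn about the preferences of $n$ agents in order to divide $m$ indivisible goods fairly. Allocations that are \emph{envy-free up to one good} ($\efo$) always exist, but the standard algorithms ask about every good. Oh, Procaccia, and Suksompong (2019) showed that $O(\log m)$ value queries suffice for three agents with additive valuations, and left the case of four or more agents open.

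We settle this problem for every number of agents. For additive valuations, we give a deterministic polynomial-time algorithm that finds an $\efo$ allocation with $O(n^4\log n\cdot\log m)$ queries, each of which only asks an agent to compare two bundles. The dependence on $m$ is optimal. For general monotone valuations, we show that $O(4^n n^5\log^2 m)$ comparisons suffice. One step of the second algorithm draws on the matching-and-reduction technique with which Akrami and Rathi proved the existence of epistemic $\mathsf{EFX}$ allocations.
\end{abstract}

\section{Introduction}

Algorithms for fair division usually receive the agents' valuations as input. In practice these valuations have to be elicited. When a few heirs or institutions share a large collection of objects, asking everyone about every object may be the most expensive part of the procedure. It is also easier for a person to choose between two bundles than to assign numbers to them. This motivates algorithms that ask few questions of a simple kind.

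\medskip
\noindent{\bf Envy-freeness up to one good ($\efo$):} An allocation is $\efo$ if, whenever one agent envies another, removing some good from the envied bundle ends the envy \cite{Lipton,Budish}. Such allocations exist for all monotone valuations, and envy-cycle elimination finds one \cite{Lipton}. That algorithm hands out the $m$ goods one by one, so it makes a number of queries linear in $m$. The same is true of round-robin.

\medskip
\noindent{\bf Query complexity:} Oh, Procaccia, and Suksompong \cite{OPS} showed that far fewer queries can be enough. They find an $\efo$ allocation with $O(\log m)$ value queries for two monotone agents and for three additive agents, and they prove an $\Omega(\log m)$ lower bound. Their algorithms discretize the cut-and-choose and Selfridge--Conway protocols for cake cutting, and they leave four additive agents open. Bu, Li, Liu, Song, and Tao \cite{Bu} introduced the weaker model of \emph{comparison queries}. For any fixed number of additive agents, they use $O(\log m)$ comparisons to achieve proportionality up to one good, which is weaker than $\efo$, and to achieve $\efo$ when the valuations are identical.

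An algorithm with few queries must handle goods in large blocks whose contents it never examines. The following example shows the difficulty.

\begin{example}
Two agents value each of $3k$ goods at $1$, and the goods are packed into three blocks of size $k$. Giving two blocks to one agent and one to the other is envy-free up to one \emph{block}. After the removal of one \emph{good}, envy of $k-1$ remains. Moreover, queries about whole blocks cannot distinguish this instance from one in which each block has a single good of value $k$, where the same allocation is $\efo$.
\end{example}

\begin{mdframed}
For every fixed number of agents with additive valuations, can an $\efo$ allocation be found with $O(\log m)$ queries?
\end{mdframed}

\subsection{Our Results}
The answer is yes, even with comparison queries, and the dependence on $n$ is polynomial.
\begin{enumerate}
\item For additive valuations, a deterministic polynomial-time algorithm finds an $\efo$ allocation with $O(n^4\log n\cdot\log m)$ comparison queries; see Theorem~\ref{thm:additive}.
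\item For general monotone valuations, a deterministic algorithm finds an $\efo$ allocation with $O(4^n n^5\log^2 m)$ comparison queries; see Theorem~\ref{thm:monotone}.
\item Every deterministic algorithm needs at least $\log_4\frac{m-n+2}{n}$ queries; see Theorem~\ref{thm:lower}. This is a direct adaptation of the known two-agent bound, included for completeness.
\end{enumerate}
Thus, for each fixed $n\ge2$, the deterministic query complexity of $\efo$ for additive valuations is $\Theta(\log m)$, with value queries as well as with comparisons. To our knowledge, no $o(m)$ bound was previously known for an arbitrary fixed number of additive agents. Since each answer is one bit, the first result is also a protocol for $\efo$ with $\mathrm{poly}(n)\log m$ bits of communication. For monotone valuations, a factor of $\log m$ remains between our bounds. In particular, we do not settle the further question of \cite{OPS} whether $O(\log m)$ queries suffice for three monotone agents.

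\subsection{Our Techniques}
The proof of Akrami and Rathi \cite{AR} that epistemic $\mathsf{EFX}$ allocations exist has two steps. First, Hall's theorem yields a matching of agents to bundles that is \emph{closed}: no agent outside the matching desires a bundle inside it. Second, a reduction lemma shows that removing bundles which the remaining agents do not desire does those agents no harm. Our additive algorithm has loose analogues of both steps, and one step of our monotone algorithm (Lemma~\ref{lem:reduce}) adapts the idea of splitting off a closed matching.

For additive valuations, we repeatedly halve a small collection of blocks. Each agent desires her $11n^2$ best blocks, and a block that nobody desires is \emph{retired} and never split again. Allocating a retired block may violate $\efo$. Our reduction lemma shows that, for every agent, the goods still in play are worth many times more than the retired block, so they can pay for the violation.

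The payments are made through closed matchings. To compensate agent $i$, we take the smallest closed set of agents that contains $i$ and let its members pick one block each. Outsiders do not envy this set, so it can be treated on its own. Many agents may need the same blocks as payment, and each must be paid \emph{after} the violation occurs. We schedule the payments backwards in time and use Hall's theorem to give each payment its own blocks.

For monotone valuations, a block has no value of its own, and payments are not available. Instead, we extend every bundle along a line of unallocated goods until one line is used up, which allocates about a $1/n$ fraction of the remaining goods. We show that the best such extension contains a closed matching with one agent fewer, and that this matching is the best solution of the smaller instance. The omitted agent can then be put back by binary search.

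\subsection{Further Related Work}
The technique of \cite{AR} is related to Kuhn's lone-divider method \cite{Kuhn} and to envy-free matchings \cite{AHSH}. It was developed independently in \cite{Bu} for proportionality up to one good. Its scope is studied through the residual maximin share in \cite{Feige,AFMMR}. Stronger notions than $\efo$ are much more expensive: $\mathsf{EFX}$ and epistemic $\mathsf{EFX}$ need exponentially many value queries for submodular valuations \cite{PR,AR}.

In cake cutting, connected $\varepsilon$-envy-free divisions can be found with $\mathrm{polylog}(1/\varepsilon)$ queries for three and four monotone agents \cite{DQS,HR}. Our bundles need not be connected.

Several ingredients of our proofs are known. Round-robin in a topological order of the envy graph was used by Biswas and Barman \cite{BB}. Repeatedly halving a few active blocks resembles the consensus-splitting algorithm of Alon and Graur \cite{AG}. Trimming pieces while leaving one whole, and then repeating on the residue, underlies the protocol of Aziz and Mackenzie \cite{AM}. The market in Section~\ref{sec:monotone} is a stable matching market with salaries \cite{GS,CK}, and Lemma~\ref{lem:top} is a version of the improvement-cycle argument of Erdil and Ergin \cite{EE}.

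\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:additive} and~\ref{sec:monotone} treat additive and monotone valuations, and are independent of each other. Section~\ref{sec:lower} gives the lower bound, and Section~\ref{sec:conc} lists open problems.

\section{Definitions and Notation}\label{sec:prelim}
There are $n\ge2$ agents, indexed by $[n]=\{1,\dots,n\}$, and a set $\M$ of $m\ge2$ goods. Agent $i$ has a valuation $v_i:2^{\M}\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{monotone} if $v_i(A)\le v_i(B)$ whenever $A\subseteq B$, and \emph{additive} if $v_i(B)=\sum_{g\in B}v_i(\{g\})$ for all $B$. A \emph{partial allocation} is a tuple $X=(X_1,\dots,X_n)$ of disjoint bundles. It is an \emph{allocation} if the bundles cover $\M$.

\begin{definition}[Excess and $\efo$]
Let $\hat v_i(B)=\min_{g\in B}v_i(B\setminus\{g\})$ for $B\neq\emptyset$, and let $\hat v_i(\emptyset)=0$. The \emph{excess} of agent $i$ in a partial allocation $X$ is
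\[
d_i(X)=\max\Big\{0,\ \max_{j\in[n]}\hat v_i(X_j)-v_i(X_i)\Big\}.
\]
We call $X$ \emph{envy-free up to one good} ($\efo$) if $d_i(X)=0$ for all $i$.
\end{definition}

\begin{definition}[Queries]
A \emph{value query} returns $v_i(A)$ for a chosen agent $i$ and bundle $A$. A \emph{comparison query} returns one bit telling whether $v_i(A)\ge v_i(B)$, for a chosen agent $i$ and bundles $A,B$.
\end{definition}

Two value queries simulate a comparison, and two comparisons detect a tie. When an agent ranks a list of sets, ties are broken by position in the list unless we say otherwise.

\begin{definition}[Envy graph and closed sets]
The \emph{envy graph} of $X$ has an arc $i\to j$ if $v_i(X_j)>v_i(X_i)$. A set $S$ of agents is \emph{closed} if no arc enters $S$ from outside.
\end{definition}

To \emph{rotate} a cycle of the envy graph is to give each agent on it the bundle of the next agent. This keeps the same collection of bundles and lowers nobody's value, so no excess increases. It also reduces the number of arcs, so at most $n^2$ rotations make the graph acyclic. An acyclic graph has an unenvied agent, and giving her one more good preserves $\efo$ for monotone valuations \cite{Lipton}.

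We also use linear-time selection \cite{BFPRT}: for any $k$, the best $k$ of $N$ totally ordered objects can be found deterministically with $O(N)$ comparisons.

\section{Logarithmically Many Queries for Additive Valuations}\label{sec:additive}
In this section all valuations are additive. A \emph{block} is a nonempty set of goods. For a family $\mathcal E$ of disjoint blocks, $v_i(\mathcal E)$ denotes the value of their union. We put $q=n^2$.

We begin with the two operations that allocate blocks. Both first rotate cycles until the envy graph is acyclic.
\begin{itemize}
\item $\drop(P)$ takes one unallocated block $P$ and gives it to an unenvied agent.
\item $\topup(i,\mathcal P)$ takes an agent $i$ and a family $\mathcal P$ of $n$ disjoint unallocated blocks. Let $S$ be the smallest closed set containing $i$, which consists of $i$ and all agents with a directed path to $i$. The agents of $S$ go in a topological order, each before everyone she envies. Each takes her favorite remaining block of $\mathcal P$. Blocks that are not taken stay unallocated.
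\end{itemize}

\begin{lemma}\label{lem:topup}
Suppose that one of these operations turns $X$ into $X'$. For each agent $a$, let $\beta_a$ be the maximum of $\hat v_a(P)$ over the blocks $P$ handed out. Then
\[
d_a(X')\le\max\{d_a(X),\ \beta_a\}.
\]
If the operation is $\topup(i,\mathcal P)$ and agent $i$ takes the block $P_i$, then moreover
\[
d_i(X')\le\max\{d_i(X)-v_i(P_i),\ \beta_i\}.
\]
\end{lemma}
\begin{proof}
Rotations increase no excess, so assume that the envy graph of $X$ is acyclic. For $\drop$, let $S$ consist of the recipient alone; this set is closed. Let $P_j$ be the block received by $j\in S$, and let $P_j=\emptyset$ for $j\notin S$. Fix agents $a$ and $j$, and put $D=\hat v_a(X'_j)-v_a(X'_a)$. There are three cases.
\begin{enumerate}
\item If $j\notin S$, then $X'_j=X_j$, so $D\le d_a(X)-v_a(P_a)$.
\item If $j\in S$ and $a$ does not envy $j$ in $X$, then
$\hat v_a(X'_j)\le v_a(X_j)+\hat v_a(P_j)\le v_a(X_a)+\beta_a$. So $D\le\beta_a$.
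\item If $j\in S$ and $a$ envies $j$ in $X$, then $a\in S$ because $S$ is closed, and $a$ picks before $j$. Thus $v_a(P_a)\ge v_a(P_j)$. Since $\hat v_a(X'_j)\le\hat v_a(X_j)+v_a(P_j)$, we get $D\le d_a(X)$.
\end{enumerate}
As $\beta_a\ge0$, this proves the first inequality. In $\topup(i,\mathcal P)$, the third case cannot occur for $a=i$, because an arc from $i$ into $S$ would complete a cycle. This proves the second.
\end{proof}

So allocating a block $P$ can raise an agent's excess to at most $\hat v_i(P)$, which is zero for a single good, and her later top-ups pay this off. Algorithm~\ref{alg:additive} chooses the blocks and schedules enough top-ups.

\begin{algorithm}[t]
\caption{$\efo$ for additive valuations}\label{alg:additive}
\begin{algorithmic}[1]
\State Start with one active block $\M$ and an empty list of retired blocks.
\For{$\lceil\log_2m\rceil$ levels}
  \State Split each active block with at least two goods into two blocks whose sizes differ by at most one.
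  \State Each agent marks her $11q$ best active blocks (all of them, if there are fewer).
  \State Retire every block that nobody marked, appending it to the list.
\EndFor
\State Let $W_1,\dots,W_T$ be the list, and let $\mathcal Z$ be the family of blocks that are still active.
\State For each agent, form dated groups of blocks by Lemma~\ref{lem:schedule}.
\State For each group $\mathcal G$, choose $n$ private blocks $\mathcal P(\mathcal G)\subseteq\mathcal G$ by Lemma~\ref{lem:hall}.
\State Start with the empty partial allocation.
\For{$t=1,\dots,T+1$}
  \State For each agent $i$ and each of her groups $\mathcal G$ of date $t$, run $\topup(i,\mathcal P(\mathcal G))$.
  \State For each block $P$ of index $t$ that is still unallocated, run $\drop(P)$.
\EndFor
\end{algorithmic}
\end{algorithm}

After the last level, every block of $\mathcal Z$ is a single good. The blocks $W_1,\dots,W_T$ and those of $\mathcal Z$ partition $\M$. We give $W_t$ the \emph{index} $t$, and every block of $\mathcal Z$ the index $T+1$. At most $11nq$ blocks are active at the start of a level, so
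\begin{equation}\label{eq:count}
T+|\mathcal Z|\le 1+11n^3\lceil\log_2m\rceil .
\end{equation}
Let $\mathcal Z_i$ be $\mathcal Z$ without the $q$ blocks that agent $i$ values most (empty if $|\mathcal Z|\le q$). The next lemma is our reduction lemma: a block that nobody desires is small compared with what remains.

\begin{lemma}\label{lem:retire}
For every agent $i$ and every $t\in[T]$,
\[
10q\cdot v_i(W_t)\le v_i(W_{t+1}\cup\dots\cup W_T)+v_i(\mathcal Z_i).
\]
\end{lemma}
\begin{proof}
At the level at which $W_t$ is retired, agent $i$ marks $11q$ disjoint blocks, each worth at least $v_i(W_t)$ to her. They stay active, so each is a union of blocks retired at later levels and blocks of $\mathcal Z$. At most $q$ of them contain a block of $\mathcal Z\setminus\mathcal Z_i$. The other $10q$ or more consist of goods counted on the right-hand side.
\end{proof}

Agent $i$ picks last in her own top-up, so she can only count on the worst block offered. We therefore collect blocks of similar value. A \emph{group} is a family of exactly $q$ blocks, and its \emph{worth} to $i$ is the value of its worst block.

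\begin{lemma}\label{lem:group}
Let $\mathcal E$ be a family of $N$ disjoint blocks, and let $\mathcal E^-$ be $\mathcal E$ without the $q$ blocks that agent $i$ values most. With $O(N)$ comparisons, one can find disjoint groups in $\mathcal E$ whose total worth to $i$ is at least $v_i(\mathcal E^-)/(2q)$.
\end{lemma}
\begin{proof}
Divide $\mathcal E$ into classes $\mathcal C_0,\dots,\mathcal C_s$ by rank. Class $\mathcal C_0$ holds the best $q$ blocks, class $\mathcal C_1$ the next $2q$, and in general $\mathcal C_r$ the next $2^rq$. Only the last class may be smaller. One selection separates $\mathcal C_s$ from the rest, another then separates $\mathcal C_{s-1}$, and so on. After the first selection, the number of remaining blocks at least halves each time, so $O(N)$ comparisons suffice.

For each $r<s$, cut $\mathcal C_r$ arbitrarily into $2^r$ groups. Each has worth at least the value of the best block of $\mathcal C_{r+1}$, which is at least $v_i(\mathcal C_{r+1})/(2^{r+1}q)$. So these groups have total worth at least $v_i(\mathcal C_{r+1})/(2q)$. Summing over $r<s$ proves the claim.
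\end{proof}

\begin{lemma}\label{lem:schedule}
For each agent $i$, one can use $O(T+|\mathcal Z|)$ comparisons to form disjoint groups from $\{W_1,\dots,W_T\}\cup\mathcal Z$, and give each group a \emph{date} in $[T+1]$, such that:
\begin{enumerate}
\item[(a)] every block in a group of date $t$ has index at least $t$;
\item[(b)] for every $t\in[T]$, the groups of date greater than $t$ have total worth at least $v_i(W_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We cut the list $W_1,\dots,W_T$ into consecutive \emph{epochs} $\mathcal E_1,\mathcal E_2,\dots$, working backwards from $W_T$. Put $\sigma_0=v_i(\mathcal Z_i)$. Having defined $\sigma_{k-1}$, let $\mathcal E_k$ be the shortest nonempty final segment of the remaining list with $v_i(\mathcal E_k)\ge\sigma_{k-1}$. If there is no such segment, let $\mathcal E_k$ be the whole remaining list. Put $\sigma_k=\sigma_{k-1}+v_i(\mathcal E_k)$, and stop when the list is exhausted. Each $\sigma_k$ is the value of a known set of goods, so one comparison per block suffices.

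Apply Lemma~\ref{lem:group} to $\mathcal Z$, and give the resulting groups the date $T+1$. Apply it also to each epoch, and date the resulting groups by the smallest index in that epoch. Then (a) holds.

To prove (b), let $W_t\in\mathcal E_k$. By the choice of $\mathcal E_k$, the blocks of $\mathcal E_k$ that come after $W_t$ have total value at most $\sigma_{k-1}$. The right-hand side in Lemma~\ref{lem:retire} is therefore at most $2\sigma_{k-1}$, and so
\begin{equation}\label{eq:small}
v_i(W_t)\le\frac{\sigma_{k-1}}{5q}\qquad\text{for all }W_t\in\mathcal E_k .
\end{equation}
If $k=1$, the groups from $\mathcal Z$ have date $T+1>t$ and total worth at least $\sigma_0/(2q)\ge v_i(W_t)$.

If $k\ge2$, consider $\mathcal E=\mathcal E_{k-1}$, whose groups have date greater than $t$. This epoch was not the last one formed, so $v_i(\mathcal E)\ge\sigma_{k-2}$, and hence $\sigma_{k-1}\le2v_i(\mathcal E)$. By \eqref{eq:small} applied to $\mathcal E_{k-1}$, its best $q$ blocks have total value at most $\sigma_{k-2}/5\le v_i(\mathcal E)/5$. By Lemma~\ref{lem:group} and \eqref{eq:small}, its groups have total worth at least
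\[
\frac1{2q}\cdot\frac45\,v_i(\mathcal E)\ \ge\ \frac{\sigma_{k-1}}{5q}\ \ge\ v_i(W_t).\qedhere
\]
\end{proof}

Groups of different agents may overlap. Hall's theorem resolves these conflicts without any query.

\begin{lemma}\label{lem:hall}
One can choose a family $\mathcal P(\mathcal G)\subseteq\mathcal G$ of $n$ blocks for every group $\mathcal G$ of every agent, so that all the chosen families are pairwise disjoint.
\end{lemma}
\begin{proof}
Groups of different agents are regarded as distinct. Each block lies in at most one group per agent, so any $r$ groups together contain at least $rq/n=rn$ different blocks. Make $n$ copies of each group, and join each copy to the blocks of that group. This bipartite graph satisfies Hall's condition on the side of the copies. A matching that covers all copies gives the required families.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:additive}
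For $n$ agents with additive valuations, Algorithm~\ref{alg:additive} returns an $\efo$ allocation. It is deterministic, runs in polynomial time, and makes $O(n^4\log n\cdot\log m)$ comparison queries.
\end{theorem}
\begin{proof}
\emph{The algorithm is well defined.} Consider a group $\mathcal G$ of date $t$. By Lemma~\ref{lem:hall}, no other top-up uses a block of $\mathcal P(\mathcal G)$. By Lemma~\ref{lem:schedule}(a), these blocks have index at least $t$, so none is dropped before the top-ups of date $t$. They are therefore available when needed. Every block of index $t$ is allocated by the end of iteration $t$, so the output allocates all goods.

\emph{The output is $\efo$.} Fix an agent $i$. For an allocated block $P$, let $\gamma(P)$ be the total value of the blocks that $i$ has taken so far in top-ups for her own groups, counting only operations after the one that allocated $P$. We claim that after every operation,
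\begin{equation}\label{eq:invariant}
d_i(X)\le\max\Big(\{0\}\cup\{\hat v_i(P)-\gamma(P):P\text{ is allocated}\}\Big).
\end{equation}
This holds initially. An operation adds a term $\hat v_i(P)$ on the right for each block it hands out, and the largest new term is $\beta_i$. If the operation is a top-up for $i$, every old term $\hat v_i(P)-\gamma(P)$ falls by $v_i(P_i)$, and the second inequality of Lemma~\ref{lem:topup} preserves \eqref{eq:invariant}. Otherwise the old terms do not change, and the first inequality preserves it.

Now consider the end of the algorithm. If $P\in\mathcal Z$, then $P$ is a single good and $\hat v_i(P)=0$. If $P=W_t$, then every top-up of date greater than $t$ took place after $P$ was allocated. In the top-up for each of her groups, agent $i$ took a block of value at least the worth of that group. Lemma~\ref{lem:schedule}(b) gives $\gamma(W_t)\ge v_i(W_t)\ge\hat v_i(W_t)$. Thus $d_i(X)=0$ by \eqref{eq:invariant}.

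\emph{Queries and time.} At each level, each agent makes one selection among $O(n^3)$ blocks, for a total of $O(n^4\log m)$ comparisons. By \eqref{eq:count}, forming the groups also takes $O(n^4\log m)$ comparisons. A top-up needs $O(n^2)$ comparisons for the picks, and there are at most $(T+|\mathcal Z|)/n$ top-ups, which again gives $O(n^4\log m)$.

To know the envy graph, we maintain each agent's ranking of the $n$ current bundles, including ties. Rotations need no queries. When a bundle receives a block, each agent reinserts that bundle by binary search, at a total cost of $O(n\log n)$ comparisons. By \eqref{eq:count}, these updates cost $O(n^4\log n\cdot\log m)$ in all. The remaining work consists of selections, graph searches, and one bipartite matching, and takes polynomial time.
\end{proof}

\section{Polylogarithmically Many Queries for Monotone Valuations}\label{sec:monotone}
We now assume only that the valuations are monotone. Fix $n$ disjoint lists of goods $L_1,\dots,L_n$, which we call \emph{lines}. Let $L_j[t]$ be the set of the first $t$ goods of $L_j$. Our aim is to give each agent a prefix of a different line, so that the result is $\efo$ and some line is used in full.

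An \emph{offer} is a triple $(i,j,t)$ with $i,j\in[n]$ and $0\le t\le|L_j|$. It stands for giving $L_j[t]$ to agent $i$. We order offers strictly in two ways.
\begin{itemize}
\item Agent $i$ ranks her offers lexicographically by $\big(v_i(L_j[t]),\,t,\,j\big)$, preferring larger triples.
\item The offers on line $j$ are ordered by their \emph{height} $nt+i$.
\end{itemize}
By monotonicity, an agent prefers the higher of any two of her offers on the same line.

\begin{definition}[Stable matching]
Let $S$ be a set of agents and $J$ a set of lines with $|S|=|J|$. A \emph{matching on $(S,J)$} is a set $\mu$ of $|S|$ offers, with one offer of each agent in $S$ and one on each line in $J$. We write $\mu(j)$ for its offer on line $j$. An agent of $S$ \emph{wants} those of her offers that she prefers to her offer in $\mu$. The matching is \emph{stable} if, for each $j\in J$, no agent of $S$ wants an offer on $j$ that is lower than $\mu(j)$.
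\end{definition}

A stable matching on $([n],[n])$ defines an $\efo$ partial allocation. Indeed, if $\mu(j)$ has length $t\ge1$, then each offer $(i,j,t-1)$ is lower than $\mu(j)$. So agent $i$ values her own bundle at least as much as $L_j[t-1]$.

Let $\mu$ be stable on $(S,J)$. The \emph{successor} of a line $j\in J$ is the lowest offer on $j$ that some agent of $S$ wants, if there is one. It is higher than $\mu(j)$. Define a digraph $H(\mu)$ on $S$ as follows: for each line $j$ with a successor, draw an arc from the agent of the successor to the agent of $\mu(j)$. A loop counts as a cycle. We call $\mu$ a \emph{top matching} if it is stable and $H(\mu)$ is acyclic.

\begin{lemma}\label{lem:top}
If $(S,J)$ has a stable matching, then it has a unique top matching. On every line, the top matching is at least as high as every stable matching. If $S\ne\emptyset$, it uses some line of $J$ in full.
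\end{lemma}
\begin{proof}
\emph{Existence.} Suppose that $\mu$ is stable and $H(\mu)$ has a cycle. For each arc of the cycle, replace the offer on the corresponding line by its successor. Each agent on the cycle trades her offer for one she wants, so the result is a matching in which no new offer is wanted. No offer below a successor was wanted before, so the result is stable. The total height increases, so repeating this step ends in a top matching.

\emph{Dominance.} Let $\mu$ be a top matching and let $\nu$ be stable. Let $A$ be the set of agents who prefer their offer in $\nu$ to their offer in $\mu$. Let $Q$ be the set of lines $j$ for which $\nu(j)$ is higher than $\mu(j)$.

An agent of $A$ wants her $\nu$-offer in $\mu$. Since $\mu$ is stable, that offer lies on a line of $Q$. Conversely, if $j\in Q$, the stability of $\nu$ implies that the agent of $\mu(j)$ prefers her $\nu$-offer to $\mu(j)$, so she lies in $A$. Hence $|A|=|Q|$, and both matchings match $A$ with $Q$.

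Let $j\in Q$. The offer $\nu(j)$ belongs to an agent of $A$, so it is wanted in $\mu$. Thus $j$ has a successor $o$ in $\mu$, and $o$ is no higher than $\nu(j)$. If $o=\nu(j)$, its agent is in $A$. Otherwise, by the stability of $\nu$, the agent of $o$ ranks her $\nu$-offer above $o$, and she ranks $o$ above her $\mu$-offer. So again she is in $A$. Therefore every agent of $A$ has an incoming arc from $A$ in $H(\mu)$. Since $H(\mu)$ is acyclic, $A$ is empty, and so is $Q$. Uniqueness follows, because the height of an offer on a given line determines the offer.

\emph{A full line.} Some agent has no incoming arc, so her line has no successor. If she did not hold the whole line, she would want her next longer offer on it, and a successor would exist.
\end{proof}

The next lemma reduces the instance. It finds a closed matching on all agents but one, and shows that this matching can be computed without the omitted agent.

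\begin{lemma}\label{lem:reduce}
Let $\mu$ be the top matching on $(S,J)$, where $S\neq\emptyset$. Then $\mu$ contains an offer $(i,j,t)$ such that:
\begin{enumerate}
\item[(a)] the other offers of $\mu$ form the top matching on $(S\setminus\{i\},J\setminus\{j\})$;
\item[(b)] $(i,j,t)$ is the highest offer of $i$ on $j$ that lies below all offers on $j$ wanted by agents of $S\setminus\{i\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an agent $i$ with no outgoing arc in $H(\mu)$, and let $(i,j,t)$ be her offer. No successor belongs to $i$. Deleting $i$ and $j$ thus leaves a stable matching in which every remaining line has the same successor as before. Its digraph is a subgraph of $H(\mu)$, so it is acyclic. This proves (a).

By stability, $(i,j,t)$ lies below all offers on $j$ wanted by the other agents. If a higher offer of $i$ on $j$ also had this property, she would want it, and the successor of $j$ would belong to her. This contradicts the choice of $i$, and proves (b).
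\end{proof}

\begin{lemma}\label{lem:compute}
If $([n],[n])$ has a stable matching, its top matching can be found with $O(4^nn^4\log m)$ comparisons.
\end{lemma}
\begin{proof}
We process the pairs $(S,J)$ with $|S|=|J|$ in order of size, and store at most one matching for each. For $(\emptyset,\emptyset)$ we store the empty matching.

To process $(S,J)$, consider each $i\in S$ and $j\in J$ for which a matching is stored for $(S\setminus\{i\},J\setminus\{j\})$. For each agent in that matching, binary search finds the lowest offer on $j$ that she wants, if any. Add the highest offer of $i$ on $j$ that lies below all these offers, if one exists, and call the result a \emph{candidate}. To test a candidate for stability, it suffices to check, for each agent and line, her highest offer below the matched one. We store a stable candidate of maximum total height, if there is one.

We show by induction that the stored matching is the top matching whenever $(S,J)$ has a stable matching. By Lemma~\ref{lem:reduce} and the induction hypothesis, the top matching is a candidate. By Lemma~\ref{lem:top}, every other stable candidate has smaller total height.

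There are $\sum_k\binom nk^2\le4^n$ pairs, each with at most $n^2$ candidates. Building and testing a candidate takes $O(n\log m+n^2)$ comparisons.
\end{proof}

\begin{theorem}\label{thm:monotone}
For $n$ agents with monotone valuations, a deterministic algorithm finds an $\efo$ allocation with $O(4^nn^5\log^2m)$ comparison queries.
\end{theorem}
\begin{proof}
We maintain $n$ lines and a stable matching on $([n],[n])$ that uses all of them in full. Let $R$ be the set of goods on no line. Initially the lines are empty, and agent $i$ holds the offer $(i,n+1-i,0)$. This is stable: she only wants lines of larger index, and these are held by agents of smaller index, whose offers are lower than hers.

While $|R|\ge n$, perform the following round.
\begin{enumerate}
\item Split $R$ into $n$ parts whose sizes differ by at most one, and append one part to each line. Every new offer is higher than the matched offer on its line, so the current matching remains stable.
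\item Replace the matching by the top matching, using Lemma~\ref{lem:compute}.
\item Cut each line down to its matched prefix, and let $R$ be the set of goods cut off. This only deletes unmatched offers, so stability is preserved.
\end{enumerate}
By Lemma~\ref{lem:top}, no matched height decreases in a round. Two agent indices differ by less than $n$, so no matched prefix gets shorter. Also, one extended line is used in full. Hence $|R|$ decreases by at least $\lfloor|R|/n\rfloor\ge|R|/(2n)$, and there are $O(n\log m)$ rounds.

At the end we have an $\efo$ partial allocation and fewer than $n$ unallocated goods. We add these one at a time, each time rotating envy cycles and giving the good to an unenvied agent. This preserves $\efo$ and takes $O(n^3)$ further comparisons.
\end{proof}

\section{Hardness Results}\label{sec:lower}
The logarithmic dependence on $m$ in Theorem~\ref{thm:additive} cannot be improved. The proof adapts the two-agent adversary of \cite{OPS,Bu}.

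\begin{theorem}\label{thm:lower}
Let $m\ge n\ge2$. Every deterministic algorithm that finds an $\efo$ allocation makes at least $\log_4\frac{m-n+2}{n}$ value or comparison queries in the worst case. This holds even for identical additive valuations in which every good has value $0$ or $1$.
\end{theorem}
\begin{proof}
Exactly $n$ goods will have value $1$. Fix $n-2$ of them. The other two are hidden in a set $C$, which initially consists of the remaining $m-n+2$ goods.

A query mentions at most two bundles, and membership in these bundles divides $C$ into at most four classes. As long as a largest class has at least two goods, the adversary replaces $C$ by that class and answers as if both hidden goods lie in it. The answer is the same for every pair of goods in the class.

Suppose that the algorithm stops after $r$ queries, where $(m-n+2)/4^r>n$. Then $|C|>n$ throughout, so two goods of $C$ lie in the same output bundle. Declare these to be the hidden goods, which is consistent with all answers. One bundle now has value at least $2$. Since the total value is $n$, some agent has value $0$, and the allocation is not $\efo$.
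\end{proof}

\section{Conclusion and Open Problems}\label{sec:conc}
For every fixed number of additive agents, $\Theta(\log m)$ queries are necessary and sufficient to find an $\efo$ allocation deterministically, and comparisons are enough. For every fixed number of monotone agents, $O(\log^2m)$ comparisons suffice.

Three questions remain. First, is the second logarithmic factor necessary for monotone valuations? This is open even for three agents. Second, can the factor $4^n$ in Theorem~\ref{thm:monotone} be made polynomial? A $\mathrm{poly}(n,\log m)$-query algorithm for the top matching would achieve this. Third, what is the right dependence on $n$ for additive valuations? We have not tried to optimize the factor $n^4\log n$.

\begin{thebibliography}{99}
\bibitem{AHSH} E. Aigner-Horev and E. Segal-Halevi. Envy-free matchings in bipartite graphs and their applications to fair division. \emph{Information Sciences}, 587, 2022.
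\bibitem{AFMMR} H. Akrami, U. Feige, R. Mahara, K. Mehlhorn, and N. Rathi. The power of share-based notions in proving envy-based fairness guarantees. arXiv:2602.11732, 2026.
\bibitem{AR} H. Akrami and N. Rathi. Epistemic EFX allocations exist for monotone valuations. In \emph{AAAI}, 2025. arXiv:2405.14463.
\bibitem{AG} N. Alon and A. Graur. Efficient splitting of necklaces. In \emph{ICALP}, 2021.
\bibitem{AM} H. Aziz and S. Mackenzie. A discrete and bounded envy-free cake cutting protocol for any number of agents. In \emph{FOCS}, 2016.
\bibitem{BB} A. Biswas and S. Barman. Fair division under cardinality constraints. In \emph{IJCAI}, 2018.
\bibitem{BFPRT} M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest, and R. E. Tarjan. Time bounds for selection. \emph{Journal of Computer and System Sciences}, 7(4), 1973.
\bibitem{Bu} X. Bu, Z. Li, S. Liu, J. Song, and B. Tao. Logarithmic comparison-based query complexity for fair division of indivisible goods. In \emph{WINE}, 2024.
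\bibitem{Budish} E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6), 2011.
\bibitem{CK} V. P. Crawford and E. M. Knoer. Job matching with heterogeneous firms and workers. \emph{Econometrica}, 49(2), 1981.
\bibitem{DQS} X. Deng, Q. Qi, and A. Saberi. Algorithmic solutions for envy-free cake cutting. \emph{Operations Research}, 60(6), 2012.
\bibitem{EE} A. Erdil and H. Ergin. What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review}, 98(3), 2008.
\bibitem{Feige} U. Feige. The residual maximin share. arXiv:2505.19961, 2025.
\bibitem{GS} D. Gale and L. S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1), 1962.
\bibitem{HR} A. Hollender and A. Rubinstein. Envy-free cake-cutting for four agents. In \emph{FOCS}, 2023.
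\bibitem{Kuhn} H. W. Kuhn. On games of fair division. In \emph{Essays in Mathematical Economics in Honor of Oskar Morgenstern}. Princeton University Press, 1967.
\bibitem{Lipton} R. J. Lipton, E. Markakis, E. Mossel, and A. Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.
\bibitem{OPS} H. Oh, A. D. Procaccia, and W. Suksompong. Fairly allocating many goods with few queries. \emph{SIAM Journal on Discrete Mathematics}, 35(2), 2021. Preliminary version in \emph{AAAI}, 2019.
\bibitem{PR} B. Plaut and T. Roughgarden. Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 34(2), 2020.
\end{thebibliography}

\end{document}
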